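\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The sharp scattering region and threshold dynamics of the two dimensional cubic focusing nonlinear Schr\"odinger system}
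\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubic focusing nonlinear Schr\"odinger system on $\R^2$, with finitely or infinitely many components, conserves the mass of each component. We determine exactly the mass vectors $\m$ for which all $L^2_xl^2$ solutions scatter: they are those with $\kappa(\m)<1$, where $\kappa$ is a constrained Gagliardo--Nirenberg constant. In this region the largest value of $\|u\|_{L^4_{t,x}l^2}^4$ is comparable to $\kappa^2(1-\kappa)^{-1/2}$, with absolute constants. On the whole boundary $\kappa=1$, every non-scattering solution is a soliton or the pseudo-conformal transform of one. The proof uses neither uniqueness nor nondegeneracy of the ground states.

\bigskip
\noindent\textbf{Keywords}: Nonlinear Schr\"odinger system, ground state, scattering, threshold dynamics, almost periodic solution.

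\bigskip
\noindent\textbf{Mathematics Subject Classification}: Primary 35Q55; Secondary 35P25, 35B44.
\end{abstract}

\section{Introduction}
This article concerns the long time behavior of solutions $u=\{u_j\}_{j\in\Z_N}$ to
\begin{equation}\label{sys}
i\partial_tu_j+\Delta u_j=-F_j(u),\qquad F_j(u)=\Big(2\sum_{k\in\Z_N}|u_k|^2-|u_j|^2\Big)u_j,\qquad x\in\R^2 .
\end{equation}
Here $\Z_N=\{0,\dots,N-1\}$ for finite $N$, and $\Z_\infty=\Z$. The flow conserves
\begin{align*}
\text{the mass vector:}\quad&\m(u)=\{\|u_j\|_{L^2}^2\}_j,\\
\text{(twice) the energy:}\quad&E(u)=\|\nabla u\|_{L^2_xl^2}^2-\tfrac12\cN(u),\qquad \cN(u)=\int\sum_j\bar u_jF_j(u)\,dx .
\end{align*}
For finite $N$, \eqref{sys} is a model of coupled optical beams. For $N=\infty$ it describes large scale solutions of the cubic equation on $\R^2\times\mathbb T$ \cite{CGYZ}. Scattering for the defocusing system is due to K.~Yang and L.~Zhao \cite{YZ}. J.~Wang \cite{Wa} recently treated general finite defocusing systems.

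Let $Q$ be the positive radial solution of $\Delta Q-Q=-Q^3$, and put $M_Q=\|Q\|_{L^2}^2$. For $N=1$, B.~Dodson proved scattering below the mass $M_Q$ \cite{D2}. He also classified the non-scattering $L^2$ solutions of mass $M_Q$ \cite{D3}, extending the work of F.~Merle \cite{Me}.

For the system, X.~Cheng, Z.~Guo, G.~Hwang and H.~Yoon \cite{CGHY} proved scattering when the total mass is less than $\frac N{2N-1}M_Q$. For $N=\infty$ the bound is $\frac12M_Q$ and the data lie in $L^2_xh^1$; see also Y.~Luo \cite{Lu}. X.~Cheng, Z.~Ma and J.~Zheng \cite{CMZ} classified the solutions of total mass $\frac N{2N-1}M_Q$ for finite $N$, using the uniqueness and nondegeneracy of the explicit ground state. For $N=\infty$ they obtained scattering at and slightly above $\frac12M_Q$, by an amount depending on the $L^2_xh^1$ norm.

We use the entire mass vector. For a nonzero $\m=\{m_j\}\in l^1$ with $m_j\ge0$, write $M=\sum m_j$ and define
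\[
\kappa(\m)=\sup\Big\{\frac{\cN(f)}{2\|\nabla f\|_{L^2_xl^2}^2}:\ 0\ne f\in H^1_xl^2,\ \m(f)\le\m\Big\}.
\]
Inequalities between mass vectors are componentwise. The function $\kappa$ is homogeneous of degree one. When $\kappa(\m)=1$, a \emph{ground state} is a function $\Phi\in H^1_xl^2$ with $\m(\Phi)=\m$ and $E(\Phi)=0$. Ground states exist, and each solves $\Delta\Phi_j-\omega_j\Phi_j=-F_j(\Phi)$ with real numbers $\omega_j$ (Proposition \ref{gs}). They generate the solitons
\begin{equation}\label{sol}
u_j(t,x)=e^{i(x\cdot\xi-t|\xi|^2+\omega_jt)}\Phi_j(x-2t\xi),\qquad t\in\R,
\end{equation}
and the pseudo-conformal solitons
\begin{equation}\label{pcs}
u_j(t,x)=\frac1{T-t}\exp\Big(i\,\frac{4\omega_j-|x-x_0|^2}{4(T-t)}\Big)\Phi_j\Big(\frac{x-x_0}{T-t}\Big),\qquad t<T\ \text{ or }\ t>T .
\end{equation}

\subsection{The infinitely coupled system}
Write $\cS(u)=\|u\|_{L^4_{t,x}l^2}^4$, the norm being taken over the maximal lifespan.

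\begin{theorem}[Scattering region, sharp bound and threshold dynamics]\label{main}
Let $N=\infty$ and $\kappa=\kappa(\m)$. Consider maximal solutions of \eqref{sys} with data in $L^2_xl^2$ and mass vector $\m$.
\begin{enumerate}
\item[(i)] If $\kappa<1$, every solution is global and scatters in both time directions. There is an absolute constant $C$ such that
\begin{equation}\label{rate}
C^{-1}\frac{\kappa^2}{\sqrt{1-\kappa}}\le\sup_{\m(u)=\m}\cS(u)\le C\frac{\kappa^2}{\sqrt{1-\kappa}} .
\end{equation}
\item[(ii)] If $\kappa=1$, every solution either is global and scatters in both directions, or has the form \eqref{sol} or \eqref{pcs} for a ground state $\Phi$.
\item[(iii)] If $\kappa>1$, some solution blows up in finite time in both directions.
\end{enumerate}
Scattering holds in $L^2_xl^2$. It holds in $L^2_xh^s$, $s>0$, if the data belong to that space.
\end{theorem}

The theorem contains every scattering criterion that depends only on the component masses. Here is an explicit one.

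\begin{corollary}\label{expl}
Suppose that
\begin{equation}\label{crit}
\sum_j\frac{m_j}{M_Q+m_j}\le\frac12 .
\end{equation}
Then $\kappa(\m)<1$, unless exactly $k$ of the masses are nonzero and all of these equal $M_Q/(2k-1)$. In that case $\kappa(\m)=1$, and the nonzero components of a ground state are $e^{i\gamma_j}(2k-1)^{-1/2}\mu Q(\mu(x-x_0))$. In the other direction, $\kappa(\m)\ge(2M-M^{-1}\sum m_j^2)/M_Q$.
\end{corollary}

\begin{remark}
Condition \eqref{crit} holds strictly when $M\le\frac12M_Q$. It also holds for vectors with infinitely many nonzero entries and with total mass arbitrarily close to $M_Q$.
\end{remark}

\subsection{The finitely coupled system}
Components that vanish initially remain zero. Thus Theorem \ref{main} holds for every finite $N$, with the same constant $C$. By concavity, \eqref{crit} follows from $M\le\frac N{2N-1}M_Q$, so we recover the finite-$N$ theorems of \cite{CGHY,CMZ}. The classification in \cite{CMZ} concerns the one point of the hypersurface $\kappa=1$ at which all the masses are equal. For $N=1$, \eqref{rate} gives the following.

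\begin{corollary}
For $i\partial_tu+\Delta u=-|u|^2u$ on $\R^2$, the supremum of $\|u\|_{L^4_{t,x}}^4$ over solutions of mass $M_Q-\delta$ is comparable to $\delta^{-1/2}$ as $\delta\to0$.
\end{corollary}

This rate appears to be new. The corresponding question was studied by T.~Duyckaerts and F.~Merle \cite{DM} for energy-critical problems and by Z.~Ma \cite{Ma} for intercritical ones.

\begin{remark}
We do not decide whether, for a general $\m$ with $\kappa(\m)=1$, the ground state is unique up to symmetries.
\end{remark}

The proof has three ingredients. The first is a long time Strichartz estimate in which any fixed power of the frequency scale may be integrated (Proposition \ref{lts}). Frequency truncation then costs only an arbitrarily small power of the length of the time interval. The second is an interaction Morawetz inequality that remains coercive at $\kappa=1$, because mass lost through a cutoff strictly lowers $\kappa$ (Lemmas \ref{defect} and \ref{mor}). This replaces the linearized operator. The third is a Riccati inequality for the Morawetz action, which yields both (ii) and the exponent in \eqref{rate}.

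We rely on several earlier ideas. The compactness reduction follows \cite{TVZ,KV}. Interaction Morawetz estimates go back to \cite{CKSTT}. Their use for bilinear estimates is due to F.~Planchon and L.~Vega \cite{PV}, and over long times to Dodson \cite{D1}. The translated bilinear norm, the cancellation in Lemma \ref{trunc}, and a similar use of the Christ--Kiselev lemma also occur in \cite{Wa}. Logarithmically spread weights are used in \cite{DMu}. The flattening of the scale in Section \ref{s5} is a version of the smoothing algorithm of \cite{D2}. At the threshold we follow the plan of \cite{Fa,D3}: sequential convergence, reduction to solutions near the ground states, and the pseudo-conformal symmetry. The Riccati inequality is an analogue of the local virial estimate in \cite{MR}.

Section \ref{s2} recalls the local theory. Section \ref{s3} contains the variational analysis, part (iii), and the lower bound in \eqref{rate}. Section \ref{s4} treats compactness and the long time Strichartz estimate. Scattering for $\kappa<1$ is proved in Section \ref{s5}, part (ii) in Section \ref{s6}, and the upper bound in \eqref{rate} in Section \ref{s7}.

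\subsection{Notation and preliminaries}
Functions take values in $l^2$, whose norm and inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|_q$ for the norm of $L^q_xl^2$, and $\cS_I(u)=\int_I\|u\|_4^4\,dt$. The norm of $L^2_xh^s$ is $(\sum\langle j\rangle^{2s}\|f_j\|_2^2)^{1/2}$. The group $G$ is generated by translations, modulations, constant phases and the dilations $f\mapsto\mu f(\mu\,\cdot)$.

To a function $f$ we attach
\[
\rho_j=|f_j|^2,\quad\rho=|f|^2,\quad p=\Im\langle f,\nabla f\rangle=\sum_j\rho_jb_j,\quad n(f)=\langle f,F(f)\rangle,\quad f^\flat=\{|f_j|\}_j,
\]
where $b_j=\Im(\bar f_j\nabla f_j)/\rho_j$, and $b_j=0$ where $\rho_j=0$. The Galilean invariant energy is
\begin{equation}\label{H}
\cH(f)=\min_\xi E(e^{-ix\cdot\xi}f)=E(f)-\frac{|\int p|^2}{\|f\|_2^2}=E(f^\flat)+\min_\xi\sum_j\int\rho_j|b_j-\xi|^2 .
\end{equation}
By \emph{cutoffs at radius $r$} we mean smooth $\chi_0,\chi_1\ge0$, obtained by dilating a fixed pair, with $\chi_0^2+\chi_1^2=1$, $\chi_0=1$ for $|x|\le r$, and $\chi_0=0$ for $|x|\ge2r$. They satisfy
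\begin{equation}\label{ims}
|\nabla f|^2\le|\nabla(\chi_0f)|^2+|\nabla(\chi_1f)|^2\le|\nabla f|^2+Cr^{-2}1_{|x|>r}\,\rho .
\end{equation}
We use the sharp inequality $\|f\|_4^4\le2M_Q^{-1}\|f\|_2^2\|\nabla f\|_2^2$. Its scalar optimizers are the multiples of translates and dilates of $Q$ \cite{We,Kw}. On a square $D$ of side $r$ we use
\begin{equation}\label{gnl}
\int_D|f|^4\lesssim\int_D|f|^2\cdot\int_D(|\nabla f|^2+r^{-2}|f|^2).
\end{equation}
Fix a smooth radial $0\le\varphi\le1$ that equals $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. Let $P^\zeta_{\le K}$ be the multiplier $\varphi((\xi-\zeta)/K)$, and let $P^\zeta_{>K}=1-P^\zeta_{\le K}$. We omit $\zeta$ when it is zero.

\section{Local well-posedness and stability}\label{s2}
To obtain an absolute constant in \eqref{rate}, we must allow some self-interactions to be absent. In Sections \ref{s2}--\ref{s6} we therefore take any countable index set and
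\begin{equation}\label{gen}
F_j(u)=(2|u|^2-\iota_j|u_j|^2)u_j,\qquad\iota_j\in\{0,1\}.
\end{equation}
We define $\cN$, $E$ and $\kappa$ accordingly. No constant depends on the index set or on $\iota$. Since $|f|^4\le n(f)\le2|f|^4$, testing with $f_j=(m_j/M_Q)^{1/2}Q$ and using the sharp inequality give
\[
M/M_Q\le\kappa(\m)\le2M/M_Q .
\]
Solutions are strong solutions in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$.

\begin{proposition}\label{loc}
(a) Every datum in $L^2$ has a unique maximal solution. It is global and scatters forward if and only if its forward $L^4_{t,x}$ norm is finite, and likewise backward. Every $L^2$ function is the asymptotic state of a solution at $+\infty$, and of a solution at $-\infty$. There is $M_0>0$ such that $\cS(u)\lesssim\|u(0)\|_2^4$ whenever $\|u(0)\|_2^2\le M_0$.

(b) Given $A,\eta>0$, there is $\delta>0$ with the following property. Suppose $t_0\in I$, $\cS_I(\tilde u)\le A$, and
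\[
\|(i\partial_t+\Delta)\tilde u+F(\tilde u)\|_{L^{4/3}_{t,x}(I)}+\|e^{i(t-t_0)\Delta}(u(t_0)-\tilde u(t_0))\|_{L^4_{t,x}(I)}\le\delta .
\]
Then the solution $u$ exists on $I$, $\|u-\tilde u\|_{L^4_{t,x}}\le\eta$, and $\|u-\tilde u\|_{L^\infty_tL^2_x}\le\|u(t_0)-\tilde u(t_0)\|_2+\eta$.

(c) Each $m_j$ is conserved, and $\|u_j\|_{L^4_{t,x}(I)}\le C(\cS_I(u))\,m_j^{1/2}$.

(d) If $u(0)\in H^1$ and $xu(0)\in L^2$, these properties persist, $E$ is conserved, and $\frac{d^2}{dt^2}\|xu\|_2^2=8E$.
\end{proposition}

The scalar proofs in \cite{TVZ,KV} apply. They use the Strichartz estimates, which extend to $l^2$-valued functions by Minkowski's inequality, and the bound $|F(a)-F(b)|\lesssim(|a|^2+|b|^2)|a-b|$. For (c), note that $u_j$ solves a linear equation with a real potential bounded by $2|u|^2$. Scattering in $L^2_xh^s$ follows from (c) and dominated convergence in $j$.

The group $G$, time translations and time reversal act on solutions. So does the pseudo-conformal transformation
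\begin{equation}\label{pc}
\tilde u(\tau,y)=\tau^{-1}e^{i|y|^2/4\tau}u(T-1/\tau,y/\tau).
\end{equation}
All of these preserve mass vectors and the $L^4_{t,x}$ norm on corresponding intervals.

\section{Variational characterization of the threshold}\label{s3}
\begin{lemma}[Mass defect]\label{defect}
Let $0\ne f\in H^1$ with $\m(f)\le\m$, and let $\delta=(M-\|f\|_2^2)/\|f\|_2^2$. Then
\[
E(f)\ge(1-\kappa(\m))\|\nabla f\|_2^2+\tfrac\delta4\,\cN(f).
\]
In particular, $\kappa(\m')<\kappa(\m)$ if $\m'\le\m$ and $\m'\ne\m$.
\end{lemma}
\begin{proof}
Let $\delta_j=(m_j-\|f_j\|_2^2)/\|f\|_2^2$ and $g_j=(\rho_j+\delta_j\rho)^{1/2}$. Then $\sum\delta_j=\delta$, $\m(g)=\m$, and $\|\nabla g\|_2^2\le(1+\delta)\|\nabla f\|_2^2$. Put $q=\sum\iota_j\rho_j^2$. Since $2\rho\sum\iota_j\delta_j\rho_j\le\delta(\rho^2+q)$,
\begin{align*}
n(g)&\ge2(1+\delta)^2\rho^2-q-\delta(\rho^2+q)-\delta^2\rho^2\\
&=(1+\delta)(n(f)+\delta\rho^2)\ge(1+\delta)(1+\tfrac\delta2)\,n(f).
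\end{align*}
Hence $(1+\frac\delta2)\cN(f)\le2\kappa(\m)\|\nabla f\|_2^2$, which gives both claims.
\end{proof}

\begin{lemma}[Decay in terms of the energy]\label{static}
Let $\kappa(\m)\le1$, $f\in H^1$, $\m(f)\le\m$ and $\|f\|_2\ge c>0$. Suppose that for some function $\mathsf C$ and all $\eta>0$,
\begin{equation}\label{locz}
\int_{|x|>\mathsf C(\eta)}|f|^2+\int_{|f|>\mathsf C(\eta)}|f|^2\le\eta .
\end{equation}
Then the following hold for $r,\sigma\ge1$, with constants depending only on $c,\mathsf C,\sigma$.
\begin{enumerate}
\item[(a)] $1-\kappa(\m)+M-\|f\|_2^2\lesssim E(f)$, and $\|\nabla f\|_2^2\lesssim1+E(f)$.
\item[(b)] $\int_{|x|>r}(|f|^2+|\nabla f|^2)\lesssim E(f)+r^{-\sigma}$.
\item[(c)] If $E(f)\lesssim1$, then $\int_{|\xi|>r}|\xi|^2|\hat f|^2\lesssim E(f)+r^{-\sigma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Spatial localization gives $2\|\nabla f\|_2^2\ge\cN(f)\gtrsim1$, so the first bound follows from Lemma \ref{defect}. Applying the Gagliardo--Nirenberg inequality to $(|f|-\mathsf C(\eta))_+$ gives $\cN(f)\lesssim\mathsf C(\eta)^2+\eta\|\nabla f\|_2^2$. This yields the second bound.

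(b) Call the left side $T(r)$, and take cutoffs at a large radius $r$. We apply (a) to $\chi_0f$, then \eqref{ims}, then \eqref{gnl} on unit squares:
\[
T(2r)\lesssim E(\chi_0f)+\|\nabla(\chi_1f)\|_2^2\le E(f)+Cr^{-2}T(r)+\int_{|x|>r}|f|^4\le E(f)+o_r(1)T(r/2).
\]
Now iterate, starting from $T\lesssim1+E(f)$.

(c) Let $f_{\le r},f_{>r}$ be the sharp Fourier truncations. Then $E(f_{\le r})\ge0$. In $\cN(f)-\cN(f_{\le r})$, the terms with at most one frequency above $r/4$ cancel. Since $\|f\|_{H^1}\lesssim1$, the Gagliardo--Nirenberg inequality bounds the remaining terms by $Cr^{-1}\|\nabla f_{>r/4}\|_2^2$. Thus $\|\nabla f_{>r}\|_2^2\le E(f)+Cr^{-1}\|\nabla f_{>r/4}\|_2^2$, and we iterate.
\end{proof}

\begin{proposition}[Ground states]\label{gs}
Let $\kappa(\m)=1$. There is a nonnegative ground state $\Phi$ with $\|\nabla\Phi\|_2=1$ and $\|x\Phi\|_2\lesssim1$, the constant being absolute. Every ground state satisfies $\Delta\Phi_j-\omega_j\Phi_j=-F_j(\Phi)$ with $\omega_j\in\R$.
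\end{proposition}
\begin{proof}
We have $n=\sum(2-\iota_j)\rho_j^2+2\sum_{j\ne k}\rho_j\rho_k$. We may therefore take a maximizing sequence with symmetric decreasing components and $\|\nabla f\|_2=1$. Each component is precompact in $L^4$. Moreover $\|\{f_j\}_{j\notin J}\|_4^4\lesssim\sum_{j\notin J}m_j$ for every finite set $J$. So a weak limit $\Phi$ satisfies $\cN(\Phi)=2$, $\|\nabla\Phi\|_2\le1$ and $\m(\Phi)\le\m$. Lemma \ref{defect} forces $E(\Phi)=0$ and $\m(\Phi)=\m$.

Monotonicity gives $|\Phi(x)|^2\lesssim|x|^{-2}$. With cutoffs at radius $r$, we get $E(\chi_0\Phi)\lesssim r^{-2}$ and $\cN(\chi_0\Phi)\ge2-Cr^{-2}$. By Lemma \ref{defect}, $\|\chi_1\Phi\|_2^2\lesssim r^{-2}$. Hence \eqref{locz} holds with an absolute function $\mathsf C$, and Lemma \ref{static}(b) bounds $\|x\Phi\|_2$.

Every ground state minimizes $E$ at fixed mass vector. Varying one component at a time gives the equations.
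\end{proof}

For $\kappa(\m)\le1$, let $\cG=\cG(\m)$ be the set of all $e^{ix\cdot\xi}\Phi$, where $\Phi$ is a ground state. This set is $G$-invariant. It is empty if $\kappa(\m)<1$. Distances to $\cG$ are taken in $L^2$.

\begin{lemma}\label{clos}
Let $\kappa(\m)\le1$ and $\m(h_n)\le\m$. If $h_n\to f\ne0$ in $L^2$ and $\cH(h_n)\to0$, then $f\in\cG(\m)$.
\end{lemma}
\begin{proof}
Choose $g_n=e^{-ix\cdot\xi_n}h_n$ with $E(g_n)\to0$. These functions satisfy \eqref{locz} uniformly, so they are bounded in $H^1$. Since $f\ne0$, the $\xi_n$ are bounded. Along a subsequence, $g_n\to e^{-ix\cdot\xi}f$ in $L^2\cap L^4$ and weakly in $H^1$. The limit has $E\le0$, and Lemma \ref{defect} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and of the lower bound in \eqref{rate}]
Let $\Phi$ be given by Proposition \ref{gs} for $\m/\kappa$, and let $u(0)=\sqrt\kappa\,\Phi$. Then
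\[
\|xu(t)\|_2^2=\kappa\|x\Phi\|_2^2+4\kappa(1-\kappa)t^2 .
\]
If $\kappa>1$, the lifespan must be bounded. If $\kappa<1$, the solution is global by energy conservation. For $|t|\le(1-\kappa)^{-1/2}$, half of its mass $M\sim\kappa$ lies in a fixed ball, so $\|u(t)\|_4^4\gtrsim\kappa^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{expl}]
Let $\m(f)\le\m$ and $a_j=\|f_j\|_4^2$. All sums run over $m_j>0$. By the sharp scalar inequality, $\int\rho_j\rho_k\le a_ja_k$, and Cauchy--Schwarz,
\[
2E(f)\ge\sum_j\Big(1+\frac{M_Q}{m_j}\Big)a_j^2-2\Big(\sum_ja_j\Big)^2\ge\Big(1-2\sum_j\frac{m_j}{M_Q+m_j}\Big)\sum_j\Big(1+\frac{M_Q}{m_j}\Big)a_j^2 .
\]
So \eqref{crit} implies $\kappa\le1$. If $\kappa=1$, a ground state gives equality throughout. Its components are then scalar optimizers with proportional moduli, so $a_j$ is proportional to $m_j$. Also $a_j$ is proportional to $m_j/(M_Q+m_j)$. Hence the nonzero masses are equal, and equality in \eqref{crit} determines them.

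Testing with $f_j=(m_j/M_Q)^{1/2}Q$ gives the stated lower bound for $\kappa$. This bound equals $1$ in the exceptional case.
\end{proof}

\section{Reduction to almost periodic solutions}\label{s4}
\subsection{Compactness}
We use the scalar inverse Strichartz inequality (\cite{MV}; see \cite[Section 4]{KV}). It says that if $\|f_n\|_2\le A$ and $\|e^{it\Delta}f_n\|_{L^4_{t,x}}\ge\eta$, then along a subsequence $e^{-it_n\Delta}g_n^{-1}f_n\rightharpoonup\phi$, for some $g_n\in G$ and $t_n\in\R$, with $\|\phi\|_2\ge c(A,\eta)>0$.

\begin{proposition}[Palais--Smale property]\label{ps}
Suppose $\cS(u)<\infty$ for all solutions with $\m(u)\le\m$ and $\m(u)\ne\m$. Let $u_n$ be solutions with $\m(u_n)\to\m$ in $l^1$, $\cS_{t\ge0}(u_n)\to\infty$ and $\cS_{t\le0}(u_n)\to\infty$. Then a subsequence of $u_n(0)$ converges in $L^2$ modulo $G$. The limit generates a solution with infinite norm in both time directions.
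\end{proposition}
\begin{proof}
We extract weak limits successively, as in the scalar case \cite{KV}. Subtracting a weak limit decouples the mass of every set of components. So, as $n\to\infty$, each remainder has mass at most $\sum_{j\notin J}m_j+o(1)$ outside a finite set $J$. If the free evolution of a remainder has $L^4_{t,x}$ norm at least $\eta$, then some component, in a finite set depending only on $\eta$ and $\m$, has norm at least $c(\eta,\m)$. The scalar inequality then supplies the next profile. We obtain
\[
u_n(0)=\sum_{a\le A}g_n^ae^{it_n^a\Delta}\phi^a+r_n^A,\qquad\sum_a\m(\phi^a)\le\m,\qquad\lim_{A\to\infty}\limsup_n\|e^{it\Delta}r_n^A\|_{L^4_{t,x}}=0 .
\]
The parameters are asymptotically orthogonal, and either $t_n^a\equiv0$ or $t_n^a\to\pm\infty$.

Suppose that no profile has mass vector $\m$. Let $U^a$ be the solution with datum or asymptotic state $\phi^a$, and let $U^a_n$ be its image under the corresponding symmetries. The hypothesis and the small data theory give $\sum_a\cS(U^a)<\infty$. Orthogonality of the parameters gives $\||U^a_n||U^b_n|\|_{L^2_{t,x}}\to0$ for $a\ne b$. Hence $\tilde u_n=\sum_{a\le A}U_n^a$ satisfies $\limsup_n\cS(\tilde u_n)\le\sum_a\cS(U^a)$, and it solves the equation up to $o(1)$ in $L^{4/3}_{t,x}$. Also $u_n(0)-\tilde u_n(0)=r_n^A+o_{L^2}(1)$. For $A$ large, stability bounds $\cS(u_n)$, a contradiction.

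So one profile carries all the mass, and the remainder tends to zero in $L^2$. If its time parameters diverged, $u_n$ would have small norm in one time direction. The last assertion follows from stability.
\end{proof}

In particular, under the hypothesis of Proposition \ref{ps},
\begin{equation}\label{prec}
\m(u)=\m,\quad\cS_{t\ge0}(u)=\infty\quad\Longrightarrow\quad\{u(t):t\ge0\}\text{ is precompact modulo }G.
\end{equation}

\begin{definition}
A solution with $\kappa(\m(u))\le1$ and mass $M\ge M_0$ is \emph{almost periodic} on an interval, with modulus $\mathsf C$, if there are $\lambda(t)>0$ and $x(t),\xi(t)\in\R^2$ such that, for all $\eta>0$,
\begin{equation}\label{ap}
\int_{|x-x(t)|>\mathsf C(\eta)/\lambda(t)}|u|^2\,dx+\int_{|\xi-\xi(t)|>\mathsf C(\eta)\lambda(t)}|\hat u|^2\,d\xi\le\eta .
\end{equation}
\end{definition}

From now on, implicit constants may depend on the modulus and on the exponents $\sigma$ and $\varepsilon$. They do not otherwise depend on the solution.

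Fix a radial Schwartz function $\Upsilon$ with $0\le\Upsilon\le\Upsilon(0)=1$ and with Fourier support in the unit ball. Put
\[
V_\mu[f]=\iint\Upsilon(\mu(x-y))|f(x)|^2|f(y)|^2\,dx\,dy .
\]
Any $f\ne0$ can be normalized by choosing $\lambda$ with $V_\lambda[f]=\frac12\|f\|_2^4$, and taking $x,\xi$ to be coordinatewise medians of $|f|^2,|\hat f|^2$. Along a sequence converging in $L^2$ to a nonzero limit, $\log\lambda$, $x$ and $\xi$ stay bounded. Thus an orbit with $\kappa\le1$ as in \eqref{prec} is almost periodic, and the normalized orbit is precompact.

By \eqref{ap} and Bernstein's inequality, there is $C_1$ such that
\begin{equation}\label{V}
V_\mu[u(t)]\ge0.9M^2\ \text{ if }\mu\le\lambda(t)/C_1,\qquad V_\mu[u(t)]\le0.1M^2\ \text{ if }\mu\ge C_1\lambda(t).
\end{equation}

Normalize the parameters at a time $t_0$. By \eqref{ap} and the local theory, on an interval of fixed length about $t_0$ the solution has small $L^4_{t,x}$ norm and stays close to $u(t_0)$ in $L^2$. There, \eqref{ap} and \eqref{V} force $\lambda\sim1$ and $|\xi|\lesssim1$. We may therefore replace $\lambda$ by a comparable function, interpolated between the times $t_{k+1}=t_k+c\lambda(t_k)^{-2}$, and adjust $\mathsf C$ and $C_1$.

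Introduce the rescaled time $s$ by $ds=\lambda^2dt$, and write $|I|$ for the \emph{$s$-length} of an interval. Then $|\frac d{ds}\log\lambda|\lesssim1$, and
\begin{equation}\label{unit}
|I|\le2\quad\Longrightarrow\quad\|u\|_{L^4_{t,x}\cap L^3_tL^6_x(I)}\lesssim1,\qquad|\xi(t)-\xi(t')|\lesssim\lambda(t)\quad(t,t'\in I).
\end{equation}
Since $\|u(t)\|_4^4\gtrsim\lambda(t)^2$, we have $\cS_I(u)\sim|I|$ whenever $|I|\ge1$.

\subsection{Frequency truncation}
For a compact interval $I$, define
\[
B_I(K,\zeta)=\sup_{h\in\R^2}\big\|\,|P^\zeta_{>K}u(t,x)|\,|u(t,x+h)|\,\big\|_{L^2_{t,x}(I)} .
\]
This quantity is covariant under Galilean transformations. Since our multipliers are convolutions with finite measures,
\begin{equation}\label{mono}
\|P^\zeta_{>K}u\|_{L^4_{t,x}}^2\lesssim B_I(K,\zeta),\qquad B_I(K',\zeta')\lesssim B_I(K,\zeta)\ \text{ if }K'\ge2K+|\zeta-\zeta'| .
\end{equation}
Take $\zeta=0$ and $v=P_{\le K}u$. Then $(i\partial_t+\Delta)v=-F(v)-\cR$, where $\cR=P_{\le K}F(u)-F(v)$. The densities of $v$ satisfy
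\begin{equation}\label{laws}
\begin{aligned}
\partial_t\rho&=-2\nabla\cdot p-2\Im\langle v,\cR\rangle,\\
\partial_tp&=-2\nabla\cdot\Re\langle\nabla v\otimes\nabla v\rangle+\tfrac12\nabla(\Delta\rho+n(v))+\Re(\langle v,\nabla\cR\rangle-\langle\cR,\nabla v\rangle).
\end{aligned}
\end{equation}

\begin{lemma}\label{trunc}
Let $M\le M_Q$ and $B=B_I(K/100,0)$. Each of
\[
\langle v,\cR\rangle,\quad K^{-1}\langle v,\nabla\cR\rangle,\quad K^{-1}\langle\nabla v,\cR\rangle,\quad K^{-2}\langle\Delta v,\cR\rangle
\]
can be written as $\Gamma_1+\Gamma_2$, where
\[
\hat\Gamma_1(t,\xi)=0\text{ for }|\xi|\le K/2,\qquad\|\Gamma_1(t)\|_1\lesssim\|u(t)\|_4^4,\qquad\|\Gamma_2\|_{L^1_{t,x}(I)}\lesssim B^2 .
\]
On $I$, the oscillations of $\|v\|_2^2$, $\int p$ and $E(v)$ are $O(B^2)$, $O(KB^2)$ and $O(K^2B^2)$. If $\|v\|_2\gtrsim1$ on $I$, the oscillation of $\cH(v)$ is $O(K^2B^2)$.
\end{lemma}
\begin{proof}
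Expand in $u_l=P_{\le K/100}u$ and $u_h=u-u_l$. The terms of $\cR$ without $u_h$ cancel. Those linear in $u_h$ add up to $\cR_1=[P_{\le K},dF(u_l)]u_h$. Frequencies of $u_h$ below $0.9K$ do not contribute to this commutator. Hence $\cR_1$ has frequencies above $0.8K$.

Let $\Gamma_1$ be the pairing of $u_l$ with $\cR_1$, with the relevant derivatives. Every other term has at least two factors $u_h$. All multipliers, including $K^{-1}\nabla$ acting on $v$ or $\cR$, are convolutions with uniformly bounded measures. Pairing each of two factors $u_h$ with one of the remaining factors bounds the term by $CB^2$.

Since $\int\Gamma_1\,dx=0$, the mass and momentum bounds follow. Next,
\[
\frac d{dt}E(v)=2\Im\int\langle\Delta v+F(v),\cR\rangle .
\]
In the sextic part, $\int\langle F(u_l),\cR_1\rangle=0$, so again only terms with two factors $u_h$ remain. We put two factors of frequency $O(K)$ in $L^\infty$, at a cost $K^2$, and keep two factors $u_h$ among the other four. This is always possible. Indeed, if $F(u)$ contains at most one $u_h$, use two of its factors $u_l$; otherwise use two factors of $F(v)$. The claim about $\cH$ follows from \eqref{H}.
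\end{proof}

\subsection{The long time Strichartz estimate}
The next lemma places no restriction on the length of $I$.

\begin{lemma}\label{decay}
For each $\sigma\ge1$ there is $\delta_\sigma>0$ with the following property. If $M\le M_Q$ and $B_I(K_0,\zeta)\le\delta_\sigma$, then for $t_0\in I$ and $K_0\le L_1\le L/2$,
\[
B_I(L,\zeta)\lesssim_\sigma\|P^\zeta_{>L_1}u(t_0)\|_2+(L_1/L)^\sigma .
\]
\end{lemma}
\begin{proof}
Take $\zeta=0$, $K=100K_0$ and $v=P_{\le K}u$.

\emph{Step 1: a weight transported by $v$.} Let $k=k_0^2+k_1^2$, where
\[
k_i(r)=K^{1/2}\,\frac{\sin(Kr/8+i)}{Kr/8+i},\qquad i\in\{0,1\}.
\]
Then $k\sim K\langle Kr\rangle^{-2}$, and $\hat k_i$ is supported in $[-K/8,K/8]$. Fix $h\in\R^2$. For $\ell=1,2$, set
\[
\theta_\ell(t,r)=\int k(r-y_\ell)\big(|v(t,y)|^2+|v(t,y+h)|^2\big)dy,\qquad\Theta_\ell(t,r)=\int_{-\infty}^r\theta_\ell ,
\]
and let $\Omega(t,x)^2=K\min_\ell\theta_\ell(t,x_\ell)$. Then $0\le\Theta_\ell\lesssim1$ and $\Omega(t,x)\lesssim\langle K(x-y)\rangle\Omega(t,y)$.

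Since $v$ has frequencies $O(K)$,
\[
|v(x)|^2+K^{-2}|\nabla v(x)|^2\lesssim\int K^2\langle K(x-y)\rangle^{-10}|v(y)|^2dy .
\]
Thus $|v(x)|+|v(x+h)|\lesssim\Omega(x)$. Use \eqref{laws} and Lemma \ref{trunc}. The term $\Gamma_1$ integrates to zero against $k(r-y_\ell)$, so
\begin{equation}\label{Theta}
|\partial_t\Theta_\ell|\lesssim K\theta_\ell+\|\Gamma_2(t)\|_1,\qquad\|\Gamma_2\|_{L^1_{t,x}}\lesssim1 .
\end{equation}

\emph{Step 2: a linear estimate.} Let $L\ge C_0K$, with $C_0$ a large absolute constant, and let $\gamma=(K/L)^{1/2}$. Suppose $w$ has frequencies $|\xi|\ge L$ and solves $(i\partial_t+\Delta)w=P_{>L}(f+\Omega g)$ on $I$. We claim that
\begin{equation}\label{lin}
\|w\|_{L^4_{t,x}}+\gamma^{-1}\|\Omega w\|_{L^2_{t,x}}\lesssim D:=\|w(t_0)\|_2+\|f\|_{L^{4/3}_{t,x}}+\gamma\|g\|_{L^2_{t,x}} .
\end{equation}
Put
\[
Z=\|w(t_0)\|_2^2+\|w\|_{L^4_{t,x}}\|f\|_{L^{4/3}_{t,x}}+\|\Omega w\|_{L^2_{t,x}}\|g\|_{L^2_{t,x}} .
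\]
By the slow variation of $\Omega$, a Schwartz kernel adapted to a frequency $\ge K$ acts boundedly on $L^2(\Omega^2dx)$. The mass identity therefore gives $\|w\|_{L^\infty_tL^2_x}^2\lesssim Z$.

Decompose $w$ smoothly into pieces $w'$ with frequencies $|\xi|\sim L'$ and $\pm\xi_\ell\ge L'/4$, where $L'=L,2L,4L,\dots$. There are four pieces for each $L'$. The function $k_i(x_\ell-r)w'$ has frequencies $\pm\xi_\ell\ge L'/4-K$, and $k_i$ is real. By Plancherel and the definition of $\theta_\ell$,
\[
\pm\int\theta_\ell\,\Im\langle w',\partial_\ell w'\rangle\,dx\ge(L'/4-K)\int\theta_\ell|w'|^2dx .
\]
Differentiate $\pm\int\Theta_\ell(t,x_\ell)|w'|^2dx$ in time and use \eqref{Theta}. This gives
\[
(L'/2-CK)\iint\theta_\ell|w'|^2\,dx\,dt\lesssim Z .
\]
Thus $\|\Omega w'\|_{L^2_{t,x}}^2\lesssim(K/L')Z$. Summing over the pieces,
\begin{equation}\label{kato}
\|\Omega w\|_{L^2_{t,x}}\lesssim\gamma Z^{1/2}.
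\end{equation}

For $f=g=0$, this reads $\|\Omega e^{it\Delta}P_{>L}\phi\|_{L^2_{t,x}}\lesssim\gamma\|\phi\|_2$. By duality and the Strichartz estimate, the operator $g\mapsto\int_Ie^{i(t-t')\Delta}P_{>L}(\Omega g)\,dt'$ maps $L^2_{t,x}$ to $L^4_{t,x}$ with norm $O(\gamma)$. The Christ--Kiselev lemma \cite{CK} states that a bound $L^2_t\to L^4_t$ for such an operator persists when the integral is restricted to $t'<t$ or to $t'>t$. Hence $\|w\|_{L^4_{t,x}}\lesssim D$. Then $Z\lesssim D^2+\gamma^{-1}\|\Omega w\|_{L^2_{t,x}}D$, and \eqref{kato} proves \eqref{lin}.

\emph{Step 3: iteration.} Take $w=P_{>L}u$. We have $P_{>L}F(P_{\le L/8}u)=0$, and
\[
|F(u)-F(P_{\le L/8}u)|\lesssim|P_{>L/8}u|\big(|P_{>K}u|^2+|P_{>L/8}u|^2\big)+\Omega\,|v|\,|P_{>L/8}u| .
\]
Let $Y(L)=\|P_{>L}u\|_{L^4_{t,x}}+B_I(L,0)$. In the definition of $B_I(L,0)$, write $u(x+h)=v(x+h)+P_{>K}u(x+h)$. Then \eqref{mono} and \eqref{lin} give
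\[
Y(L)\le C\|P_{>L}u(t_0)\|_2+C\big(\delta_\sigma+(K/L)^{1/2}\big)Y(L/8).
\]
If $\delta_\sigma$ is small and $L\ge C_\sigma K$, the last coefficient is at most $8^{-\sigma}$. Also $Y(L)\lesssim1$ for $L\ge2K_0$. Iterating down to a frequency comparable to $L_1$ proves the lemma.
\end{proof}

\begin{proposition}\label{lts}
Let $\sigma\ge1$ and $\delta>0$. There is $A$, depending only on $\sigma$, $\delta$ and the modulus, with the following property. If $u$ is almost periodic on a compact interval $I$ with $|I|\ge1$, and
\[
K\ge A\Big(\int_I\lambda^\sigma ds\Big)^{1/\sigma},
\]
then for all $t,t_0\in I$,
\[
\lambda(t)+|\xi(t)-\xi(t_0)|\le\delta K,\qquad B_I(K,\xi(t_0))\le\delta .
\]
\end{proposition}
\begin{proof}
We may assume $\delta\le\min(\delta_\sigma,\frac12)$. Divide $I$ into intervals $J_k$ with $1\le|J_k|\le2$, and put $\Lambda(I)^\sigma=\sum_k\max_{J_k}\lambda^\sigma\sim\int_I\lambda^\sigma ds$. We prove the conclusion for $K\ge A\Lambda(I)$ by induction on the number of intervals. We will choose $T$ large and then $A$ large. Below, $o(1)$ refers to $A\to\infty$ with $T$ fixed.

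Group consecutive intervals greedily into $O(T^\sigma)$ blocks $I'$. Each block is either a single $J_k$ or satisfies $\Lambda(I')\le\Lambda(I)/T$. We claim that for $t,t'\in I'$,
\begin{equation}\label{block}
B_{I'}(K/1000,\xi(t'))^2+K^{-1}|\xi(t)-\xi(t')|\lesssim T^{-2\sigma}+o(1).
\end{equation}
For a single interval, this follows from \eqref{ap} and \eqref{unit}, by interpolating between $L^\infty_tL^2_x$ and $L^3_tL^6_x$.

For any other block, the induction hypothesis applies at frequency $K/T$. Take $\xi(t')=0$. Since $K/T\ge(A/T)\lambda$, we have $\|P_{>K/T}u(t')\|_2=o(1)$. Lemma \ref{decay} now bounds the first term in \eqref{block}. By induction, $|\xi(t)|\le K/T$ on $I'$. So, by \eqref{ap}, the momentum of $P_{\le K/10}u(t)$ equals $M\xi(t)+o(1)K$. Lemma \ref{trunc} bounds its oscillation, which proves \eqref{block}.

Summing over the blocks gives $|\xi(t)-\xi(t_0)|\lesssim(T^{-\sigma}+o(1))K$ on $I$. Then \eqref{mono} and \eqref{block} give $B_I(K,\xi(t_0))^2\lesssim T^{-\sigma}+o(1)$. Also $\lambda\le K/A$. This closes the induction.
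\end{proof}

\section{Exclusion of almost periodic solutions away from the ground states}\label{s5}
\subsection{A coercive interaction Morawetz inequality}
Fix a smooth nonincreasing $\phi_*$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For small $\beta>0$ and $R>0$, define radial functions $\phi,\psi,a$ by
\[
\phi(r)=\phi_*(\beta\log(r/R)),\qquad\psi(r)=\frac1r\int_0^r\phi,\qquad\nabla a(z)=\psi(|z|)z .
\]
Then $D^2a\ge\phi\,\mathrm{Id}$, $D^2a(z)z=\phi z$ and $\Delta a=\phi+\psi$. For $r\le R$ we have $\phi=\psi=1$. Moreover,
\[
0\le\psi-\phi\lesssim\beta,\quad|\nabla\phi|\lesssim\beta/R,\quad|\Delta^2a|\lesssim R^{-2},\quad|\nabla^ka|\lesssim_{\beta,k}R^{2-k}\ \ (k\ge1).
\]
With the densities of $v=P^\zeta_{\le K}u$, define the Galilean invariant quantities
\[
\cM_R=\iint\nabla a(x-y)\cdot p(x)\rho(y),\qquad W_R=\sum_{j,k}\iint\phi(|x-y|)\,|b_j(x)-b_k(y)|^2\rho_j(x)\rho_k(y).
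\]
For $R=\infty$ we take $\phi=1$. If $X$ is an odd vector field, symmetrization and Cauchy--Schwarz give
\begin{equation}\label{cs}
\Big|\iint\phi X(x-y)\cdot p(x)\rho(y)\Big|\le W_R^{1/2}\Big(\iint\phi|X|^2(x-y)\rho(x)\rho(y)\Big)^{1/2}.
\end{equation}
By \eqref{laws}, up to the terms containing $\cR$, the derivative of $\cM_R$ is
\begin{align*}
\mathcal D_R={}&\sum_{j,k}\iint D^2a\big[b_j(x)-b_k(y)\big]\rho_j(x)\rho_k(y)\\
&+\iint\Big(2\sum_jD^2a\big[\nabla|v_j|(x)\big]-\tfrac12\Delta a\,n(v)(x)-\tfrac12\Delta^2a\,\rho(x)\Big)\rho(y).
\end{align*}
Here $a$ is evaluated at $x-y$, and $D^2a[X]=X\cdot D^2a\,X$.

We estimate the terms containing $\cR$ by Lemma \ref{trunc}. Against $\Gamma_1$ we may replace $\nabla a$ by $P_{>K/4}\nabla a$, which is $O(R(RK)^{-\sigma})$. Hence
\begin{equation}\label{err}
\Big|\frac d{dt}\cM_R-\mathcal D_R\Big|\lesssim_\beta RK\big(\mathcal E(t)+(RK)^{-\sigma}\|u(t)\|_4^4\big),\qquad\int_I\mathcal E\,dt\lesssim B_I(K/100,\zeta)^2 .
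\end{equation}
Also $|\cM_R|\lesssim_\beta RK$.

\begin{lemma}\label{mor}
Let $u$ be almost periodic, with mass vector $\m$, and let $\sigma\ge3$. There are $\beta,C_*,R_*$ with the following property. Suppose that, at time $t$,
\begin{equation}\label{adm}
K\ge R_*\lambda,\qquad|\zeta-\xi(t)|\le K/2,\qquad R\lambda\ge R_* .
\end{equation}
Then $e:=\lambda^{-2}\mathcal D_R+C_*(R\lambda)^{-\sigma}$ satisfies the following.
\begin{enumerate}
\item[(a)] $1-\kappa(\m)+(R\lambda)^{-\sigma}+\lambda^{-2}W_R\lesssim e$.
\item[(b)] $\|u-h\|_2^2+\lambda^{-2}\cH(h)\lesssim e$ for some $h\in H^1$ with $\m(h)\le\m$.
\item[(c)] $\int_{|x-x(t)|>r/\lambda}|v|^2+\|P^{\xi(t)}_{>r\lambda}u\|_2^2\lesssim e+r^{-\sigma}$ for $r\ge1$.
\item[(d)] $|\cM_R|\lesssim\sqrt e+RKe$.
\item[(e)] $\cH(P^{\zeta'}_{\le K'}u)\lesssim K'^2(e+(\lambda/K)^\sigma)$ if $K'\ge K$ and $|\zeta'-\xi(t)|\le K'/2$.
\end{enumerate}
\end{lemma}
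\begin{proof}
Normalize $\lambda=1$ and $x(t)=\xi(t)=0$. By \eqref{ap} and Bernstein's inequality, $v$ satisfies \eqref{locz} uniformly, and $\|v\|_2\gtrsim1$.

Take cutoffs at radius $R/4$. Let $f=v^\flat$, $f_i=\chi_if$ for $i=0,1$, and $E_0=E(f_0)\ge0$. Put $\tau=\int_{|x|>R/8}\rho=o_R(1)$. Lemma \ref{static} applied to $f_0$ gives $\|f_1\|_2^2\lesssim E_0$, and then
\begin{equation}\label{tail}
\tau+\int_{|x|>R/8}|\nabla f_0|^2\lesssim E_0+R^{-\sigma},\qquad\|\nabla f_0\|_2^2+\cN(f_0)\lesssim1+E_0 .
\end{equation}
Let $\alpha=\phi*\rho$ and $\tilde\alpha=\psi*\rho\ge\alpha$. By \eqref{ims},
\begin{align*}
\mathcal D_R\ge{}&W_R+2\int\Big(\alpha|\nabla f_0|^2-\frac{\alpha+\tilde\alpha}4n(f_0)\Big)\\
&+2\int\alpha|\nabla f_1|^2-C\int_{|x|>R/4}\tilde\alpha|f|^4-CR^{-2}\tau .
\end{align*}

On the support of $f_0$, both $\alpha$ and $\tilde\alpha$ equal $\alpha(0)+O(\beta\tau)$, and $\alpha(0)\gtrsim1$. By \eqref{tail}, the first integral is therefore at least $\alpha(0)E_0-C\beta(E_0+R^{-\sigma})$.

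Cover $\{|x|>R/4\}$ by grid squares $D$ of side $R/100$. On each of them,
\[
\int_D\rho\le\min(\tau,\inf_D\alpha),\qquad\sup_D\tilde\alpha\le\inf_D\alpha+C\beta .
\]
Thus $\sup_D\tilde\alpha\int_D\rho\lesssim(\tau+\beta)\inf_D\alpha$. By \eqref{gnl}, \eqref{ims} and \eqref{tail},
\[
\int_{|x|>R/4}\tilde\alpha|f|^4\lesssim(\tau+\beta)\Big(\int\alpha|\nabla f_1|^2+E_0+R^{-\sigma}\Big).
\]
Choose $\beta$ small, and then $R_*$ and $C_*$ large. We obtain
\[
W_R+E_0+R^{-\sigma}\lesssim e .
\]
Together with Lemma \ref{static}(a), this proves (a).

For (b), take $h=\chi_0v$. Since $0\le\varphi,\chi_0\le1$, we have $\|u-h\|_2^2\le2(M-\|h\|_2^2)\lesssim E_0$. Since $\phi(|x-y|)=1$ for $x,y$ in the support of $\chi_0$, \eqref{H} gives $\cH(h)\le E_0+W_R/(2\|h\|_2^2)$.

Parts (c) and (e) are trivial unless $e$ is small. In that case choose $\xi_*$ so that $g=e^{-ix\cdot\xi_*}h$ has $E(g)=\cH(h)$. Then $\|\nabla g\|_2\lesssim1$. Since $h$ is close to $u$, it follows that $|\xi_*|\lesssim1$. Lemma \ref{static}(b),(c) applied to $g$ give (c).

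For all values of $e$, the kernel bound used in Lemma \ref{decay}, with a larger power, and (c) give
\begin{equation}\label{bern}
\int_{|x|>R/4}(|v|^2+K^{-2}|\nabla v|^2)\lesssim e .
\end{equation}

For (d), use \eqref{cs} on the region $|x-y|\le R$. By (c), $\iint_{|x-y|\le R}|x-y|^2\rho\rho\lesssim1+R^2e$. So this region contributes $O(\sqrt e+Re)$. In the remaining region, $|x|>R/2$ or $|y|>R/2$, and \eqref{bern} gives $O(RKe)$.

For (e), \eqref{ims} and \eqref{bern} give $E(e^{-ix\cdot\xi_*}v)\le E(g)+CK^2e$. The multipliers defining $v$ and $v'=P^{\zeta'}_{\le K'}u$ both equal $1$ on $|\xi|\le K/2$. In the difference of the energies of $e^{-ix\cdot\xi_*}v'$ and $e^{-ix\cdot\xi_*}v$, only terms with two factors $P_{>K/100}u$ survive. By Bernstein's inequality and (c), this difference is $O(K'^2(e+K^{-\sigma}))$.
\end{proof}

\begin{theorem}\label{seq}
Let $\kappa(\m(u))\le1$ and $\cS_{t\ge0}(u)=\infty$. Suppose the forward orbit is precompact modulo $G$. Then $\dist(u(t_n),\cG)\to0$ along a sequence $t_n$ tending to the maximal time.
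\end{theorem}

Suppose not. After a time translation, Lemma \ref{clos} and precompactness give $e_0>0$ such that
\begin{equation}\label{away}
\|u(t)-h\|_2^2+\lambda(t)^{-2}\cH(h)\ge e_0\qquad\text{for all }t\ge0,\ h\in H^1,\ \m(h)\le\m .
\end{equation}
On the interval $0\le s\le S$, put $\lambda^*=\max\lambda$ and $\mathsf K=\int_0^S\lambda\,ds$. We distinguish two cases.

\subsection{The case when $\mathsf K/\lambda^*\to\infty$}
For large $\ell$, let $\tilde\lambda(s)$ be the supremum of $\min_{I'}\lambda$ over the intervals $I'\subset[0,\infty)$ of length $\ell$ that contain $s$. Then $e^{-C\ell}\lambda\le\tilde\lambda\le\lambda$. Sliding an interval shows that
\[
\tilde\lambda(s')\ge\min\big(\tilde\lambda(s),\min_{[s,s']}\lambda\big),
\]
for $s,s'$ in either order. Hence $|\tilde\lambda_s|\lesssim\tilde\lambda$, and $\tilde\lambda$ is locally constant where $\tilde\lambda<\lambda$. Each component of a superlevel set of $\tilde\lambda$ has length at least $\ell$. By the coarea formula,
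\begin{equation}\label{var}
\int_0^S|\tilde\lambda_s|\,ds\le\frac2\ell\int_0^S\tilde\lambda\,ds+2\lambda^* .
\end{equation}

Take $\zeta=\xi(0)$, $R=R_0/\tilde\lambda$ with $R_0\ge R_*$, and $K=A'(\int_0^S\lambda^2ds)^{1/2}$. Then
\[
\lambda^*\lesssim K\le A'(\lambda^*\mathsf K)^{1/2}=o(\mathsf K).
\]
For $A'$ large, Proposition \ref{lts} gives \eqref{adm} and $B(K/100,\zeta)\le1$. Use Lemma \ref{mor} with $\sigma=3$. By part (b) and \eqref{away}, $e\ge e_1>0$, with $e_1$ independent of $R_0$ and $\ell$.

We differentiate $\tilde\lambda\cM_R$. The derivative of its weight is $\partial_s(\tilde\lambda\nabla a)=\tilde\lambda_s\phi z$. Where $\tilde\lambda_s\ne0$, we have $R\lambda=R_0$. By \eqref{cs}, this term contributes at most
\[
CR_0|\tilde\lambda_s|\sqrt e\le\tfrac12\tilde\lambda e+CR_0^2|\tilde\lambda_s| .
\]
The boundary terms and the errors \eqref{err} contribute $O(R_0K)$. Here we use \eqref{unit} and $\int(\lambda/K)^2ds\lesssim1$. Thus
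\[
\big(\tfrac12e_1-C_*R_0^{-3}\big)\int_0^S\tilde\lambda\,ds\le CR_0^2\int_0^S|\tilde\lambda_s|\,ds+CR_0K .
\]
Choose $R_0$ large, then $\ell$ large, and use \eqref{var}. We get $e^{-C\ell}\mathsf K\lesssim_{R_0}K=o(\mathsf K)$, a contradiction.

\subsection{The case when $\mathsf K/\lambda^*$ is bounded along a sequence}
For each $S$ in the sequence, rescale so that $\lambda^*=1$. Let the maximum be attained at $t^*$. Since $\mathsf K\lesssim1$, there is a time $t_1$ with $\lambda(t_1)\lesssim1/S$. Take $\xi(t_1)=0$.

Proposition \ref{lts} with $\sigma=1$ gives $K_0$, independent of $S$, such that $B(K_0,0)\le\delta_3$ and $|\xi(t)|\le K_0$ on the interval. Fix $L\gg K_0$. As $S\to\infty$, \eqref{ap} gives $\|P_{>K_0}u(t_1)\|_2\to0$ and $\|\nabla P_{\le L}u(t_1)\|_2\to0$. By Lemmas \ref{decay} and \ref{trunc},
\[
\cH(P_{\le L}u(t^*))\lesssim o(1)+L^2(K_0/L)^6 .
\]
Also $\|P_{>L}u(t^*)\|_2\to0$ as $L\to\infty$, uniformly in $S$. This contradicts \eqref{away} and proves Theorem \ref{seq}.\qed

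\begin{corollary}\label{sub}
If $\kappa(\m(u))<1$, then $\cS(u)<\infty$.
\end{corollary}
\begin{proof}
Otherwise, minimize the total mass among solutions with infinite norm and mass vector $\le\m(u)$. Along a minimizing sequence, we may assume that the mass vectors converge in $l^1$ to some $\m_c$. After time translations, Proposition \ref{ps} gives a solution with mass vector $\m_c$ and infinite forward norm. By \eqref{prec} and Theorem \ref{seq}, $\cG(\m_c)\ne\emptyset$. This is impossible, since $\kappa(\m_c)<1$.
\end{proof}

By Lemma \ref{defect}, Proposition \ref{ps} and \eqref{prec} now apply to every $\m$ with $\kappa(\m)\le1$.

\section{Rigidity at the threshold}\label{s6}
\subsection{Control of the scale}
In this subsection, $u$ is any almost periodic solution. Let $\Lambda_0=C_1^2$, with $C_1$ from \eqref{V}. We say that $\lambda$ is \emph{steady} on a compact interval if $\max\lambda<\Lambda_0\min\lambda$ there.

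\begin{lemma}\label{scale}
Let $I$ be a compact interval with $\max_I\lambda=\Lambda_0\min_I\lambda$. Suppose \eqref{adm} holds on $I$, with $R_*$ large and $R\le\infty$. Then
\[
1\lesssim\int_I\big(\lambda^{-1}W_R^{1/2}+(K/\lambda)(R\lambda)^{-\sigma}\big)ds+B_I(K/100,\zeta)^2 .
\]
\end{lemma}
\begin{proof}
Let $\mu=C_1\min_I\lambda$ and take $\zeta=0$. Since $v$ is close to $u$ in $L^2$, \eqref{V} shows that $V_\mu[v]$ oscillates by at least $M^2/2$ on $I$. By \eqref{laws},
\[
\frac d{dt}V_\mu[v]=4\mu\iint\nabla\Upsilon(\mu(x-y))\cdot p(x)\rho(y)+O(\|\Gamma_2(t)\|_1).
\]
The term $\Gamma_1$ does not contribute, because $\mu\le K/2$. By \eqref{cs} on $|x-y|\le R$ and the decay of $\nabla\Upsilon$ elsewhere, the first term is $O(\mu W_R^{1/2}+\mu K(\mu R)^{-\sigma})$. Integrate, using $\lambda\sim\mu$.
\end{proof}

\begin{lemma}[Riccati estimate]\label{ric}
Let $0<\varepsilon\le1/10$, $\sigma=100/\varepsilon$ and $\Lambda\ge1$. Let $|I|=3S$, and suppose $\max_I\lambda\le\Lambda\lambda_-$, where $\lambda_-=\min_I\lambda$. Take
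\[
K=S^\varepsilon\lambda_-,\qquad R=S^\varepsilon/\lambda_-,\qquad\zeta=\xi(t_0)\ \text{ for some }t_0\in I .
\]
If $S\ge S_0(\varepsilon,\Lambda)$, then \eqref{adm} holds on $I$, and the middle third $I'$ of $I$ satisfies
\[
\int_{I'}e\,ds+B_I(K/100,\zeta)\le C/S .
\]
The constant $C$ does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
Normalize $\lambda_-=1$. For large $S$, Proposition \ref{lts} applies at frequency $S^{\varepsilon/4}$, with $\delta\le\delta_\sigma$. This gives \eqref{adm}. Lemma \ref{decay} with $L_1=S^{\varepsilon/2}$ and Lemma \ref{mor}(c) then give
\begin{equation}\label{Be}
B_I(K/100,\zeta)^2\lesssim\inf_Ie+S^{-20}.
\end{equation}

For $0\le r\le S$, let $H(r)$ be the integral of $e\,ds$ over the $r$-neighborhood $[s_-,s_+]$ of $I'$. Integrating \eqref{err} yields
\[
H(r)\le|\cM_R(s_-)|+|\cM_R(s_+)|+CS^{2\varepsilon}\inf_Ie+CS^{-10}.
\]
Since $\inf_Ie\le H(r)/S$, the third term can be absorbed. It follows that $H\lesssim S^{2\varepsilon}$. By Lemma \ref{mor}(d) and $H'=e(s_-)+e(s_+)$,
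\[
H\lesssim\sqrt{H'}+S^{2\varepsilon}H'+S^{-10}.
\]
If $H(0)\ge1/S$, then $H'\gtrsim\min(H^2,S^{-2\varepsilon}H)$ on $[0,S]$. Hence
\[
S\lesssim\int_{H(0)}^{CS^{2\varepsilon}}\Big(\frac1{H^2}+\frac{S^{2\varepsilon}}H\Big)dH\lesssim\frac1{H(0)}+S^{2\varepsilon}\log S .
\]
In all cases, therefore, $H(0)\lesssim1/S$. The bound for $B_I$ follows from \eqref{Be}.
\end{proof}

\begin{proposition}\label{doub}
There are $\vartheta,\ell_0>0$, depending only on the modulus, with the following property. Suppose $\lambda$ is steady on every subinterval of $I$ of length at most $\ell_0$. Then $\lambda$ is steady on every $J\subset I$ with $|J|\le\vartheta\dist(J,\partial I)$, the distance being measured in $s$.
\end{proposition}
\begin{proof}
Let $1/\vartheta\ge3$ be an integer. We use induction on dyadic ranges of $\ell=|J|$. Suppose $\ell>\ell_0$, and that the claim holds for lengths at most $\ell/2$.

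The interval $\hat J$ concentric with $J$, of length $3S=\ell/\vartheta$, lies at distance at least $\ell/(2\vartheta)$ from $\partial I$. It is a union of $2/\vartheta$ intervals covered by the induction hypothesis. So Lemma \ref{ric} applies to $\hat J$, with $\varepsilon=1/10$ and $\Lambda=\Lambda_0^{2/\vartheta}$, provided $\ell_0$ is large in terms of $\vartheta$.

If $\lambda$ were not steady on $J$, Lemma \ref{scale} on a subinterval of $J$ would give
\[
1\lesssim\int_J\sqrt e\,ds+S^{-2}\lesssim(\ell/S)^{1/2}+S^{-2}\lesssim\vartheta^{1/2}+\ell_0^{-2}.
\]
The constants do not depend on $\vartheta$. This is impossible if $\vartheta$ is small and $\ell_0$ is large.
\end{proof}

\subsection{Solutions that stay near the ground states}
\begin{theorem}\label{near}
Let $\kappa(\m(u))=1$ and $\cS_{t\ge0}(u)=\infty$. There is $\delta_*>0$, depending only on the modulus of the forward orbit, with the following property. If $\dist(u(t),\cG)\le\delta_*$ for all $t\ge0$, then $u$ has the form \eqref{sol} or \eqref{pcs}.
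\end{theorem}
\begin{proof}
\emph{Step 1: polynomial control of $\lambda$.} On an interval of length at most $\ell_0$, the norm of $u$ is bounded. If $\delta_*$ is small, stability shows that $u$ stays close to a soliton there. For a soliton, every $V_\mu$ is constant in time. So $\lambda$ is steady on the interval, by \eqref{V}.

By Proposition \ref{doub}, $\lambda$ is steady on $[s,(1+\vartheta)s]$ for every $s>0$. Hence there is $\nu>0$ such that
\begin{equation}\label{poly}
(s/s')^\nu\lesssim\lambda(s')/\lambda(s)\lesssim(s'/s)^\nu\qquad(0<s\le s').
\end{equation}
Fix $\varepsilon\le1/10$ with $(\nu+1)\varepsilon\le1/4$.

\emph{Step 2: propagation of small energy.} For large $S$, apply Lemma \ref{ric} on $[S,4S]$. It gives a time $t_1$ at which $e\lesssim S^{-2}$. Put
\[
\lambda^*=\max_{[0,4S]}\lambda,\qquad K^*=S^\varepsilon\lambda^*,\qquad v^*=P^{\xi(0)}_{\le K^*}u .
\]
Proposition \ref{lts} applies on $[0,4S]$ at frequency $S^{\varepsilon/4}\lambda^*$. Lemma \ref{decay} and Lemma \ref{mor}(c), used at $t_1$, give
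\[
B_{[0,4S]}(K^*/100,\xi(0))\lesssim S^{-1}.
\]
By Lemma \ref{mor}(e) at $t_1$ and Lemma \ref{trunc},
\begin{equation}\label{small}
\cH(v^*)\lesssim(\lambda^*S^{\varepsilon-1})^2\qquad\text{on }[0,4S].
\end{equation}
If $\lambda^*S^{\varepsilon-1}\to0$ along a sequence $S\to\infty$, then Lemma \ref{clos} gives $u(0)\in\cG$. In that case $u$ is a soliton.

\emph{Step 3: the remaining case.} Now $\lambda^*\gtrsim S^{1-\varepsilon}$ for all large $S$. Let the maximum be attained at $s_1$. Since $\lambda^*>\Lambda_0\lambda(0)$, there is a subinterval of $[0,s_1]$ on which the range of $\lambda$ is $[\lambda^*/\Lambda_0,\lambda^*]$. Apply Lemma \ref{scale} there to $v^*$, with $R=\infty$. By \eqref{H}, $W_\infty\le2M\cH(v^*)$. So \eqref{small} gives
\[
1\lesssim s_1S^{\varepsilon-1}+S^{-2}.
\]
Thus $s_1\gtrsim S^{1-\varepsilon}$, and \eqref{poly} yields
\[
\lambda(4S)\gtrsim\lambda^*S^{-\nu\varepsilon}\gtrsim S^{3/4}.
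\]
This has three consequences.
\begin{itemize}
\item The maximal time $T=\int_0^\infty\lambda^{-2}ds$ is finite.
\item By \eqref{poly}, $\lambda^2(T-t)\gtrsim s\to\infty$.
\item By \eqref{small}, $\lambda^{-2}\cH(v^*)\to0$ at $s=4S$. Hence $\dist(u(t),\cG)\to0$ as $t\to T$, by Lemma \ref{clos} and precompactness.
\end{itemize}

Let $\tilde u$ be the transform \eqref{pc}. It is global forward and has infinite forward norm. Up to an element of $G$,
\[
\tilde u\Big(\frac1{T-t}\Big)=e^{i|x-x(t)|^2/4(T-t)}u(t).
\]
Since $\lambda^2(T-t)\to\infty$, \eqref{ap} shows that the right side is $u(t)+o_{L^2}(1)$. Hence $\dist(\tilde u(\tau),\cG)\to0$ as $\tau\to\infty$.

By \eqref{prec}, Steps 1 and 2 apply to $\tilde u$ from some time on. The case of Step 3 cannot occur for $\tilde u$, because it is global. So $\tilde u$ is a soliton. Inverting \eqref{pc} gives \eqref{pcs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
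By time reversal, we may assume $\cS_{t\ge0}(u)=\infty$. Let $d(t)=\dist(u(t),\cG)$. By Theorem \ref{near}, it suffices to show that $d(t)\to0$ at the maximal time.

Otherwise, choose $0<\delta\le\delta_*$ with $\delta<\limsup d$. Let $t_n$ be given by Theorem \ref{seq}, and let $t_n'<t_n$ be the last earlier time at which $d=\delta$. Then $t_n'$ tends to the maximal time. Moreover $\cS_{[t_n',t_n]}(u)\to\infty$. Indeed, if these norms were bounded along a subsequence, stability backward from $t_n$ would give $d(t_n')\to0$.

By Proposition \ref{ps}, a subsequence of $u(t_n')$ converges modulo $G$. The limit generates a solution $U$ with infinite norm in both directions, and $\dist(U(0),\cG)=\delta$. By stability, each $U(t)$ with $t\ge0$ is a limit modulo $G$ of values of $u$ on $[t_n',t_n]$. So $U$ has the same modulus as $u$, and $\dist(U(t),\cG)\le\delta$ for $t\ge0$.

Theorem \ref{near} now applies to $U$. But $U$ is not a soliton, since $\delta>0$. Nor is it of the form \eqref{pcs}, since those solutions have finite norm in one direction. This is a contradiction.
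\end{proof}

\section{Proof of the sharp upper bound}\label{s7}
Corollary \ref{sub} and part (ii) have been proved for all the systems \eqref{gen}. We use this to remove the dependence on $\m$. We also need the Strichartz inequality of \cite[Theorem 1]{FLLS}: if $h_k\in L^2(\R^2)$ are mutually orthogonal, then
\begin{equation}\label{flls}
\Big\|\sum_k|e^{it\Delta}h_k|^2\Big\|_{L^2_{t,x}}\lesssim\Big(\sum_k\|h_k\|_2^{8/3}\Big)^{3/4}.
\end{equation}

\begin{lemma}\label{unif}
Let $u^n$ solve \eqref{sys}, with $\kappa(\m(u^n))\le1$, $\cS_{t\ge0}(u^n)\to\infty$ and $\cS_{t\le0}(u^n)\to\infty$. After passing to a subsequence and applying elements of $G$, there is a soliton $U$ of a system \eqref{gen} with the following properties.
\begin{enumerate}
\item[(a)] Up to linear isometries of the target space, $u^n(0)\to U(0)$ in $L^2$.
\item[(b)] If $0\in I_n$ and $\cS_{I_n}(u^n)$ is bounded, then $\sup_{t\in I_n}\||u^n(t)|-|U(t)|\|_2\to0$.
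\end{enumerate}
\end{lemma}
\begin{proof}
Adding or discarding zero components, index them by $j\ge1$ so that $m^n_j$ is nonincreasing. Then $m_j^n\le M_Q/j$. Along a subsequence there are $m_j$, $\mu_*$ and $j_n\to\infty$ such that
\[
\sum_{j\le j_n}|m^n_j-m_j|\to0,\qquad\mu^n_*:=\sum_{j>j_n}m_j^n\to\mu_* .
\]

Let $\tilde u^n$ have the same data as $u^n$, and solve the system with $\iota_j=0$ for $j>j_n$. Let $z$ be either of the two solutions. On intervals where its norm is bounded, Proposition \ref{loc}(c) gives
\[
\big\|\{|z_j|^2z_j\}_{j>j_n}\big\|_{L^{4/3}_{t,x}}\le\|z\|_{L^4_{t,x}}\Big(\sum_{j>j_n}\|z_j\|_{L^4_{t,x}}^4\Big)^{1/2}\lesssim j_n^{-1/2}.
\]
By stability, it suffices to consider $\tilde u^n$.

The modified system is invariant under linear isometries of the components $j>j_n$. By the singular value decomposition, we may replace the data of these components by mutually orthogonal functions $h_k^n$, $k\ge1$, with nonincreasing masses $\mu_k^n$. All the $\tilde u^n$ then solve one system, indexed by two copies of $\mathbb N$, with $\iota=1$ on the first copy and $\iota=0$ on the second.

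Along a subsequence there are $\mu_k$ and $k_n\to\infty$ with $\sum_{k\le k_n}|\mu_k^n-\mu_k|\to0$. Let $r^n=\{h_k^n\}_{k>k_n}$. By \eqref{flls},
\[
\|e^{it\Delta}r^n\|_{L^4_{t,x}}^2\lesssim k_n^{-1/4}.
\]
So the solutions with data $\tilde u^n(0)-r^n$ also have diverging norms in both directions. Their mass vectors converge in $l^1$ to $\m^\infty=(\{m_j\},\{\mu_k\})$.

We claim that $\kappa(\{m_j\},\{\mu'_k\})\le1$ whenever $\sum\mu_k'\le\mu_*$. Given a test function $(f,h)$ for this mass vector, define a test function for \eqref{sys} by
\[
g^n_j=\min\Big(1,\frac{m_j^n}{m_j}\Big)^{1/2}f_j\quad(j\le j_n),\qquad g_j^n=\Big(\frac{m_j^n}{\max(\mu_*,\mu_*^n)}\Big)^{1/2}|h|\quad(j>j_n).
\]
Terms with $f_j=0$ or $h=0$ are read as zero. Then $\m(g^n)\le\m(u^n)$ and $\limsup\|\nabla g^n\|_2\le\|\nabla(f,h)\|_2$. Also $\cN(g^n)\to\cN(f,h)$, because $\sum_{j>j_n}(m_j^n)^2\to0$. This proves the claim.

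By Proposition \ref{ps}, a subsequence of $\tilde u^n(0)-r^n$ converges modulo $G$. The limit generates a solution $U$ with infinite norm in both directions. By Corollary \ref{sub}, $\kappa(\m^\infty)=1$, and by part (ii), $U$ is a soliton. The claim and the strict monotonicity of $\kappa$ force $\sum\mu_k=\mu_*$, that is, $\|r^n\|_2\to0$. This gives (a), and stability gives (b).
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{rate}]
For small $\kappa$, the bound follows from the small data theory. If it fails, there are solutions $u^n$ with $\kappa_n<1$ and
\[
\cS(u^n)\sqrt{1-\kappa_n}\to\infty .
\]
Each $\cS(u^n)$ is finite, by Corollary \ref{sub}. Divide $\R$ into three intervals that each carry one third of $\cS(u^n)$, and let $I_n$ be the middle one.

Normalize the functions $u^n(t)$, $t\in I_n$, as in Section \ref{s4}. The normalization is unaffected by isometries of the target. By Lemma \ref{unif}(a), every sequence from this family has a subsequence that converges up to such isometries. Hence the $u^n$ are almost periodic on $I_n$ with a common modulus, and $|I_n|\sim\cS(u^n)$.

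Let $\vartheta,\ell_0$ be given by Proposition \ref{doub} for this modulus. For large $n$, the scale is steady on all subintervals of $I_n$ of length at most $\ell_0$. Otherwise, by \eqref{V}, some $V_\mu[u^n]$ would oscillate by $0.8M^2$ on such intervals. After a time translation, this contradicts Lemma \ref{unif}(b).

By Proposition \ref{doub}, the scale is steady on the interval concentric with $I_n$ of length $3S_n=\vartheta|I_n|/3$. Lemma \ref{mor}(a) and Lemma \ref{ric} then give
\[
1-\kappa_n\lesssim\inf e\lesssim S_n^{-2}\sim\cS(u^n)^{-2},
\]
with constants independent of $n$. This contradiction completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
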